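# Optimal Steiner spanners on surfaces with curvature bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kisfaludi-Bak and van Wordragen proved that $n$ points on a closed hyperbolic surface of genus $g$ have a Steiner $(1+\varepsilon)$-spanner with $O(n/\sqrt\varepsilon+g/\varepsilon)$ edges, and a non-crossing one with $O(n/\varepsilon^{3/2}+g/\varepsilon^2)$ edges. We extend these bounds to all complete surfaces of curvature at least $-1$, with $g$ replaced by an area. We also extend them to all hyperbolic surfaces of finite topological type, including those of infinite area. In the hyperbolic plane this improves the non-crossing bound from $O(n/\varepsilon^2)$ to $O(n/\varepsilon^{3/2})$. We then show that all four terms are optimal up to constant factors. The lower bound $\Omega(n/\varepsilon^{3/2})$ is new even in the Euclidean plane.

## 1. Introduction

A *surface* is a connected, complete, smooth Riemannian 2-manifold. It is *hyperbolic* if its curvature is $-1$.

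Let $P$ be a set of $n$ *terminals* on a surface $X$. Consider a finite graph whose vertices are points of $X$, including all of $P$, and whose edges are geodesic segments. It is a *Steiner $(1+\varepsilon)$-spanner* if any $p,q\in P$ are joined by a path of length at most $(1+\varepsilon)d(p,q)$. It is *non-crossing* if it is embedded in $X$. Its *size* is its number of edges.

### Previous results

- **Closed hyperbolic surfaces.** The main theorem of Kisfaludi-Bak and van Wordragen [1] gives size $O(n/\sqrt\varepsilon+g/\varepsilon)$, and non-crossing size $O(n/\varepsilon^{3/2}+g/\varepsilon^2)$. They leave open any lower bound in terms of $g$.
- **The hyperbolic plane.** The best bounds are $O(n\log(1/\varepsilon)/\sqrt\varepsilon)$ with crossings [2] and $O(n/\varepsilon^2)$ without [1]. Whether the latter can be reduced to the Euclidean bound is asked in [1].
- **The Euclidean plane.** With crossings the answer is $\Theta(n/\sqrt\varepsilon)$ [3, 4, 5]. Without crossings, Bhore, Kisfaludi-Bak, Milenković, Tóth, Węgrzycki and Wong [3] proved the bounds $O(n/\varepsilon^{3/2})$ and $\Omega_\mu(n/\varepsilon^{3/2-\mu})$ for every $\mu>0$. They closed this gap only for cone-restricted spanners.
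- **Variable curvature.** For polyhedral surfaces of bounded genus, size $n/\varepsilon$ up to logarithmic factors is known, with crossings [6]. Extending the sharper bounds to variable curvature is posed as a problem in [1, 2].

### New results

Fix a shortest path $\gamma_{pq}$ for each pair of terminals, and let $\Sigma$ be the union of these paths.

**Theorem 1.** *Let $P$ be a set of $n$ points on a surface $X$, and let $0<\varepsilon<1/2$. Suppose that one of the following holds.*

- *(a) $X$ has curvature at least $-1$, and $a$ is the area of the $1$-neighbourhood of $\Sigma$.*
- *(b) $X$ is hyperbolic with finitely generated fundamental group, and $a=\max\{0,-\chi(X)\}$.*
- *(c) $X$ has nonnegative curvature, and $a=0$.*

*Then $P$ has a Steiner $(1+\varepsilon)$-spanner of size $O(n/\sqrt\varepsilon+a/\varepsilon)$ and a non-crossing one of size $O(n/\varepsilon^{3/2}+a/\varepsilon^2)$. The constants are absolute, and every edge is a shortest path.*

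Each of (a) and (b) contains the size bounds of the main theorem of [1]. On a closed hyperbolic surface, (a) has $a\le4\pi(g-1)$, and $a$ can be much smaller. Part (b) allows cusps, funnels and non-orientable surfaces. For $\mathbb H^2$ it gives $O(n/\sqrt\varepsilon)$ and $O(n/\varepsilon^{3/2})$.

**Theorem 2.** *Let $X$ be the Euclidean plane or any hyperbolic surface. For all sufficiently small $\varepsilon$ and all $n\ge1/\sqrt\varepsilon$, there are $n$ points on $X$ for which every non-crossing Steiner $(1+\varepsilon)$-spanner has size $\Omega(n/\varepsilon^{3/2})$. With crossings, the same points require size $\Omega(n/\sqrt\varepsilon)$.*

The last bound is that of [4].

**Theorem 3.** *For every $\eta>0$ there are $c_\eta,\varepsilon_\eta>0$ with the following property. Let $g\ge2$, $0<\varepsilon<\varepsilon_\eta$ and $n\ge g^{1/2+\eta}/\sqrt\varepsilon$. Then some closed hyperbolic surface of genus $g$ carries $n$ points for which*

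- *every Steiner $(1+\varepsilon)$-spanner has size at least $c_\eta(n/\sqrt\varepsilon+g/\varepsilon)$;*
- *every non-crossing one has size at least $c_\eta(n/\varepsilon^{3/2}+g/\varepsilon^2)$.*

In this range the worst-case sizes are therefore
$$\Theta(n/\sqrt\varepsilon+g/\varepsilon)\qquad\text{and}\qquad\Theta(n/\varepsilon^{3/2}+g/\varepsilon^2).$$
The exponent $1/2$ in Theorem 3 cannot be lowered, because the complete graph has fewer than $n^2$ edges.

All our results concern size. We do not improve the construction time of [1].

Throughout, $\delta=\sqrt\varepsilon$ and $K=\lceil1/\delta\rceil$. Balls $B(x,r)$ are closed.

## 2. The upper bound

Placing portals at spacing $\sqrt\varepsilon$ is an idea from [1, 2, 5]. The new step is to divide the instance into $O(n/K+a)$ regions, each with $O(K)$ terminals and portals. The decomposition borrows from local feature size in mesh generation and from compressed net-trees.

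It suffices to obtain stretch $1+O(\varepsilon)$ for $\varepsilon\le1/4$. We use the following standard facts about curvature at least $-1$; see [7].

**(F1)** For $r\le1$, an $r$-separated subset of a ball of radius $Lr$ has $O_L(1)$ points. This follows from the Bishop–Gromov inequality.

**(F2)** For $r\le1$, the circle $\{x:d(x,v)=2r\}$ has a $\delta r$-dense subset of size $O(K)$. Indeed, by Toponogov's hinge comparison, shortest paths of length $2r$ that leave $v$ at angle $\theta$ end within $\theta\sinh2r$ of each other.

**(F3)** If $\gamma:[-r,r]\to X$ is a unit-speed shortest path, $r\le1$, and $d(u,\gamma(0))\le\delta r$, then
$$d(\gamma(-r),u)+d(u,\gamma(r))\le2r+O(\varepsilon r).$$
Hinge comparison reduces this to $\mathbb H^2$. There the left side has zero gradient at $u=\gamma(0)$, and Hessian $O(1/r)$ on $B(\gamma(0),r/2)$.

**(F4)** Two shortest paths meet in a common subpath or in at most two points.

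**(F5)** Take a sequence of pointed complete two-dimensional Alexandrov spaces of curvature at least $-1$, with boundary allowed. Suppose the areas of the unit balls at the base points tend to zero. Then a subsequence converges in the pointed Gromov–Hausdorff sense to a point, a circle, or a possibly unbounded interval [7, Chapter 10; 8].

If $n<K$, the paths $\gamma_{pq}$ form a spanner of size $O(nK)$. By (F4), subdividing them at their intersections gives a non-crossing spanner of size $O(nK^3)$. So assume $n\ge K$.

An additive constant in $a$ is now harmless. Hence (c) follows from (a) by scaling until $\Sigma$ has diameter at most $1$. It remains to prove (a) and (b).

### 2.1 Routing through a decomposition

Let $V\subset X$ be a finite set of *nodes*. Each node $v$ has a radius $0<r_v\le1$, a *core* $B(v,r_v)$, and a closed *cell* $U_v\supseteq B(v,4r_v)$. Let $H$ be the intersection graph of the cells.

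**Lemma 4.** *Suppose that:*

1. *each $\gamma_{pq}$ is a concatenation of at most three arcs, each of which is covered by cores or lies in one cell;*
2. *$V$ is partitioned into $N$ parts, the cells of each part contain $O(K)$ terminals in total, and $O(1)$ edges of $H$ leave each part.*

*Then there is a Steiner $(1+O(\varepsilon))$-spanner of size $O(NK^2)$, and a non-crossing one of size $O(NK^4)$.*

*Proof.* A *room* is the union of the cells of one part. Each room meets $O(1)$ others. A *gate* is a node with a neighbour in another part. For each gate $v$, use (F2) to place $O(K)$ *portals* on the circle of radius $2r_v$ about $v$. Each room then contains $O(K)$ terminals and portals.

We modify each unit-speed path $\gamma=\gamma_{pq}$ by scanning it from its start:

- Advance to the first time at which $\gamma$ is in the core of a gate $v$.
- Stop if there is no such time, or if $\gamma$ never afterwards reaches distance $3r_v$ from $v$.
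- Otherwise let $t$ be the next time at which $d(\gamma(t),v)=2r_v$. Choose a portal $u$ of $v$ within $\delta r_v$ of $\gamma(t)$. Replace $\gamma[t-r_v,t+r_v]$ by two shortest paths through $u$, and resume the scan at time $t+r_v$.

The replaced intervals lie in the domain of $\gamma$ and have disjoint interiors. By (F3), the length grows by a factor $1+O(\varepsilon)$. Each detour lies in $B(v,4r_v)$.

Cut the modified path at the chosen portals into *links*. A link consists of at most three shortest paths.

Each link is covered by five rooms. To see this, note that apart from an initial and a final piece, each inside one cell, a link is a subarc of $\gamma$ that avoids all gate cores. Hypothesis 1 splits this subarc into at most three pieces, each lying in one cell or covered by cores of non-gates. A connected set covered by cores of non-gates lies in one room, since such cores from different parts are disjoint.

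Links are connected. So any two rooms that meet the same link are at distance $O(1)$ in the intersection graph of the rooms.

For every pair of points joined by a link, keep only one shortest such link. This preserves the stretch bound. The kept links that meet a given room have their endpoints in $O(1)$ rooms, so there are $O(K^2)$ of them.

We obtain $O(NK^2)$ edges, each meeting $O(K^2)$ others. Subdivide each edge at the endpoints of other edges and at isolated intersection points, and identify duplicate edges. By (F4), the result is embedded and has size $O(NK^4)$. ∎

### 2.2 Removing half-planes

A *half-plane* in a hyperbolic surface is the image of an open half-plane of $\mathbb H^2$ on which the covering map is injective.

**Lemma 5.** *In case (b), $X$ contains finitely many disjoint half-planes, each with at most $K$ terminals, whose complement $C$ has positive area $O(a+n/K)$.*

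*Proof.* First ignore the terminals. The surface is $\mathbb H^2$, or $\mathbb H^2/\langle z\mapsto z+1\rangle$, or the union of a convex core of area $2\pi a$ and at most $a+2$ funnels [9].

In the first case, take the three half-planes around an ideal triangle. In the second, take the half-disc on the diameter $[0,1]$ in the upper half-plane model. A funnel is $\{\operatorname{Re}z>0\}/\langle z\mapsto\lambda z\rangle$, and there we take the half-disc on $[1,\lambda]$. Each choice leaves one ideal triangle, so the complement has area $O(a+1)$.

Now suppose that a half-plane with ideal endpoints $\alpha,\beta$ contains $m>K$ terminals. Move an ideal point $\xi$ from $\alpha$ to $\beta$, and stop when the geodesic $\alpha\xi$ reaches the $K$-th terminal. Replace the half-plane by the two smaller ones bounded by $\alpha\xi$ and $\xi\beta$. The first contains fewer than $K$ terminals, and the second at most $m-K$.

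Each such step adds an ideal triangle, of area $\pi$, to the complement. There are at most $n/K$ steps. ∎

The preimage of $C$ in $\mathbb H^2$ is an intersection of closed half-planes, so it is convex. Hence $C$, with the metric of $X$, is an Alexandrov space of curvature at least $-1$. Also, $d(\cdot,C)$ is convex along geodesics. In case (a), put $C=X$.

Let $X_{\rm out}=\{x:d(x,C)\ge1\}$. In each removed half-plane use Fermi coordinates $(t,y)$, where $y=d(\cdot,C)$ and the metric is $\cosh^2y\,dt^2+dy^2$. Define $\Pi(t,y)=(t,1)$ on $X_{\rm out}$, and let $\Pi$ be the identity elsewhere. We need two observations.

**(O1)** *The image under $\Pi$ of a geodesic arc in $X_{\rm out}$ has diameter less than $4$.*

Along the arc, either $t$ is constant or $\tanh y=c_1e^t+c_2e^{-t}$. If $t$ ranged over some $[t_0-1,t_0+1]$, we would have
$$2>\tanh y(t_0-1)+\tanh y(t_0+1)=2\cosh1\,\tanh y(t_0)\ge2\sinh1>2.$$
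So the image has length at most $2\cosh1<4$.

**(O2)** *A ball of radius $5$ meets $O(1)$ removed half-planes.*

Lift to $\mathbb H^2$. The lifted half-planes are disjoint. Each one that meets the lifted ball contains a unit disc inside the concentric ball of radius $8$.

### 2.3 The cells

Let $\rho(x)$ be the minimum of $1$ and the distance from $x$ to its $K$-th nearest point of $P\cap C$. If $|P\cap C|<K$, set $\rho=1$. The function $\rho$ is positive and $1$-Lipschitz, and it equals $1$ on $X_{\rm out}$. Write $\rho_v=\rho(v)$ and $r_v=\rho_v/100$.

The set $Y=\Pi(\Sigma)$ is compact and connected. Choose nodes in $Y$ one at a time, each outside all earlier cores, until the cores cover $Y$. Distinct nodes satisfy $d(v,w)\ge\max(r_v,r_w)/2$, so the process terminates. By (F1), for all $s>0$,
$$\text{a ball of radius }Ls\text{ contains }O_L(1)\text{ nodes with }\rho_v\ge s.\tag{1}$$

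Let $U_v=B(v,4r_v)$. If the core of $v$ meets $X_{\rm out}$, add to $U_v$ the set $\{x\in X_{\rm out}:d(\Pi(x),v)\le5\}$.

Hypothesis 1 of Lemma 4 holds. By convexity, the part of $\gamma_{pq}$ outside $X_{\rm out}$ is a single arc, and its closure lies in $Y$. Each remaining arc lies in one cell by (O1): take a node whose core contains the projection of one of its points.

Each cell contains $O(K)$ terminals. Fewer than $K$ of them lie in $C$, by the definition of $\rho$. The others lie in $O(1)$ half-planes, by (O2).

Call a node *small* if $\rho_v<1/2$, and *large* otherwise. Suppose $x\in U_v\cap U_w$.

- If $x\notin X_{\rm out}$, then $d(v,w)\le(\rho_v+\rho_w)/25$. Since $\rho$ is $1$-Lipschitz,
$$d(v,w)\le\min(\rho_v,\rho_w)/10.\tag{2}$$
- If $x\in X_{\rm out}$, then $\rho_v,\rho_w\ge0.96$, and both nodes are within $5$ of $\Pi(x)$.

So adjacent nodes are always within distance $10$, and (2) holds if either is small. By (1), $H$ has bounded degree. It is connected because $Y$ is.

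### 2.4 Grouping the cells

The number of nodes need not be bounded in terms of $n$ and $a$. We show that all but a few of them lie in narrow chains. A *narrow layering* of a graph assigns an integer level to each node, so that each level has $O(1)$ nodes and the levels of adjacent nodes differ by at most one.

**Lemma 6.** *There is a set $V_0$ of $O(n/K+a)$ nodes such that every component of $H-V_0$ has a narrow layering.*

*Proof.* **Small nodes.** Process the small nodes in order of increasing $\rho$. Make $z$ an *anchor* if $B(z,\rho_z)$ is disjoint from the corresponding balls of the earlier anchors. Each such ball contains at least $K$ terminals, so there are at most $n/K$ anchors. Every small node $v$ has an anchor within $2\rho_v$.

Put a small node $v$ in $V_0$ if $B(v,4\rho_v)$ contains two anchors at distance at least $\rho_v$ from each other.

To count these nodes, list the anchors $z_1,z_2,\dots$ in farthest-first order. Let $\lambda_j=d(z_j,\{z_1,\dots,z_{j-1}\})$, with $\lambda_1=\infty$. For each $s>0$, every anchor is at distance less than $s$ from some $z_j$ with $\lambda_j\ge s$.

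Take $s=\rho_v/2$. The two anchors have distinct such representatives, both within $4.5\rho_v$ of $v$. The later one, $z_j$, satisfies $\rho_v/2\le\lambda_j\le9\rho_v$. Charge $v$ to $z_j$. By (1), each anchor is charged $O(1)$ times.

Also put in $V_0$ every large node that is adjacent to a small one. Such nodes are within distance $2$ of an anchor, so there are $O(n/K)$ of them. Every remaining component is now entirely small or entirely large.

In a small component, fix a node $v_0$ and an anchor $z_0$ within $2\rho_{v_0}$ of it. We claim that $d(v,z_0)\le3\rho_v$ throughout the component. Suppose this holds for $v$, and let $w$ be a neighbour of $v$ in the component. By (2), $d(w,z_0)\le4\rho_w$. Let $z$ be an anchor within $2\rho_w$ of $w$. Since $w\notin V_0$, we have $d(z,z_0)<\rho_w$. Hence $d(w,z_0)\le3\rho_w$, which proves the claim.

By the claim, (1) and (2), the levels $\lfloor\log_2\rho_v\rfloor$ form a narrow layering.

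**Large nodes.** Choose a maximal $100$-separated set $W\subseteq V$, and assign each node to a nearest point of $W$. Each resulting class contains $O(1)$ large nodes. Join two points of $W$ if their classes contain adjacent nodes. Call a point of $W$ *branching* if its degree is at least three.

We claim that there is an absolute $c>0$ with the following property. If $w$ is branching and $w'$ is its nearest point in $C$, then
$$\operatorname{area}(C\cap B(w',1))\ge c.\tag{3}$$

Let $w_0=w$ have distinct neighbours $w_1,w_2,w_3$. For $i=1,2,3$, choose a node $x_i$ in the class of $w_0$ that is adjacent to a node in the class of $w_i$. Then $d(x_i,w_i)\le d(x_i,w_0)+20$.

Move these seven points into $C$, each by at most $1$. They have bounded diameter, the $w_j$ are $98$-separated, and
$$\max\{d(x_i,w_0),d(x_i,w_i)\}\le\min_{0\le j\le3}d(x_i,w_j)+24.$$

If no $c$ as in (3) existed, (F5) would give such a configuration in an interval or a circle. The displayed inequality shows that shortest paths from $x_i$ to $w_0$ and to $w_i$ avoid the other two points $w_j$. Thus $w_0$ could be joined to each of $w_1,w_2,w_3$ while avoiding the other two. This is impossible in an interval or a circle, which proves (3).

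The sets in (3) are disjoint. They lie in the $1$-neighbourhood of $\Sigma$ in case (a), and in $C$ in case (b). Hence there are $O(a+n/K)$ branching points. Put the large nodes of their classes in $V_0$.

The non-branching points induce a union of paths and cycles. Each remaining large component maps into one of these. Graph distance from a fixed vertex of that path or cycle gives a narrow layering. ∎

**Proof of Theorem 1.** Make each node of $V_0$ a part by itself. Give every other node a weight: the number of terminals in its cell, plus $K$ if it has a neighbour in $V_0$.

Since $H$ has bounded degree, the total weight is $O(n+K|V_0|)$. Since $H$ is also connected, $H-V_0$ has $O(1+|V_0|)$ components. Each level of a component has weight $O(K)$.

Sweep each component level by level, closing a part as soon as its weight reaches $K$ or the component ends. Altogether this gives $N=O(n/K+a)$ parts. Each part produced by the sweep has weight $O(K)$. An edge can leave it only from its first level, from its last level, or from one of its $O(1)$ nodes adjacent to $V_0$.

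Lemma 4 now gives sizes $O(nK+aK^2)$ and $O(nK^3+aK^4)$. ∎

## 3. A sharp local lower bound

The lower bound in [3] applies an incidence theorem for tubes, and this causes the loss $\varepsilon^\mu$. We argue directly in $L^2$. The argument combines the high–low frequency method of Guth, Solomon and Wang [10] with the idea of velocity averaging [11].

Describe an oriented line $\lambda$ in the plane by its unit direction $u_\lambda$ and its signed distance $o_\lambda$ from the origin. The distance between two lines is $|u_\lambda-u_{\lambda'}|+|o_\lambda-o_{\lambda'}|$.

**Lemma 7.** *Fix $b\ge1$, and let $\delta$ be sufficiently small in terms of $b$. Let $G$ be a plane straight-line graph, and let $\Lambda$ be a $(\delta/b)$-separated set of at least $\delta^{-2}/b$ oriented lines. Suppose that for each $\lambda\in\Lambda$ there is a unit-speed polygonal curve $\alpha_\lambda$ such that:*

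1. *it lies in $G$ and in the unit disc, and its length $\ell_\lambda$ is in $[1/b,b]$;*
2. *it stays within $b\delta$ of $\lambda$;*
3. *$\int|\alpha_\lambda'(s)-u_\lambda|^2\,ds\le b\delta^2$.*

*Then $G$ has $\Omega_b(\delta^{-4})$ non-isolated vertices within distance $\delta$ of these curves.*

*Proof.* Discard isolated vertices. Implicit constants depend only on $b$. We will choose a large integer $R$, then a large $M$, and then take $\delta$ small. Put $r=M\delta^2$. We may assume $(R+1)r\le\delta$ and $R\le K$.

**Setup.** Take $K$ equally spaced unit vectors $v_1,\dots,v_K$. Partition $\Lambda$ into classes $\Lambda_k$ according to the $v_k$ nearest to $u_\lambda$. For $\lambda\in\Lambda_k$,
$$\int|\alpha_\lambda'-v_k|^2\,ds=O(\delta^2).\tag{4}$$
By separation, $|\Lambda_k|=O(K)$, and a disc of radius $\delta$ meets $O(1)$ curves of each class.

For $s<s'$ we have
$$s'-s=u_\lambda\cdot\bigl(\alpha_\lambda(s')-\alpha_\lambda(s)\bigr)+\tfrac12\int_s^{s'}|\alpha_\lambda'-u_\lambda|^2 .$$
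So a curve has length $O(\tau)$ inside any disc of radius $\tau\ge\delta^2$. If $\mu_k$ is the sum of the arclength measures of the curves of class $k$, then
$$\mu_k(B(x,\tau))=O(\tau)\qquad(\delta^2\le\tau\le\delta).\tag{5}$$

Let $\phi=\mathbf 1_{B(0,r)}/(\pi r^2)$ and $w_\lambda(s)=\min(s,\ell_\lambda-s)$. Define
$$\begin{aligned}
f_k(x)&=\sum_{\lambda\in\Lambda_k}\int\phi(x-\alpha_\lambda(s))\,w_\lambda(s)\,ds,\\
g_k(x)&=\sum_{\lambda\in\Lambda_k}\int\phi(x-\alpha_\lambda(s))\,w_\lambda(s)\,(v_k-\alpha_\lambda'(s))\,ds,\\
h_k(x)&=\sum_{\lambda\in\Lambda_k}\int\phi(x-\alpha_\lambda(s))\,w_\lambda'(s)\,ds.
\end{aligned}$$
The function $F=\sum_kf_k$ is nonnegative, is supported in $B(0,2)$, and has $\int F=\Omega(K^2)$.

The weights $w_\lambda$ vanish at both ends. So integration by parts gives, as distributions,
$$v_k\cdot\nabla f_k=\operatorname{div}g_k+h_k.\tag{6}$$
By (5), $\phi*\mu_k=O(1/r)$. Together with Cauchy–Schwarz and (4), this gives
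$$\|f_k\|_2^2+\delta^{-2}\|g_k\|_2^2+\|h_k\|_2^2=O(K/r).\tag{7}$$

**High frequencies.** Let $|\xi|\ge1/\delta$ and $\omega=\xi/|\xi|$. Taking Fourier transforms in (6) yields
$$(1+|v_k\cdot\omega|/\delta)\,|\hat f_k(\xi)|\le|\hat f_k(\xi)|+|\hat g_k(\xi)|/\delta+|\hat h_k(\xi)|.$$
The $v_k$ are equally spaced, so $\sum_k(1+|v_k\cdot\omega|/\delta)^{-2}=O(1)$. By Cauchy–Schwarz, for every index set $J$,
$$\Bigl|\sum_{k\in J}\hat f_k(\xi)\Bigr|^2=O\Bigl(\sum_{k\in J}\bigl(|\hat f_k(\xi)|^2+\delta^{-2}|\hat g_k(\xi)|^2+|\hat h_k(\xi)|^2\bigr)\Bigr).\tag{8}$$

**Low frequencies.** Fix a Schwartz function $\psi$ with $\hat\psi=1$ on the unit disc, and put $\psi_\delta(x)=\delta^{-2}\psi(x/\delta)$. By (5), $|f_k*\psi_\delta|=O(K)$ everywhere.

Split the directions into $R$ nearly equal consecutive blocks, and let $F_i$ be the sum of the $f_k$ in block $i$. Put
$$E=\Bigl(\sum_i|F_i-F_i*\psi_\delta|^2\Bigr)^{1/2}.$$
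The low-frequency bound, together with Plancherel's theorem, (7) and (8), gives
$$F_i\le O(K^2/R)+E,\qquad\|E\|_2=O(K^2/\sqrt M).\tag{9}$$

**Planarity.** Let $T$ be the set of points $x$ with $F(x)>0$ that lie within $Rr$ of a vertex. On $T$ we use the bound $F\le O(K^2)+RE$.

Suppose $F(x)>0$ and $x\notin T$. The edges that meet $B(x,r)$ cross $B(x,Rr)$ in disjoint chords. Two lines that meet $B(x,r)$ and form an angle $\theta$ intersect within $2r/\sin\theta$ of $x$. Hence these edges are all parallel up to an angle $O(1/R)$.

Call a piece of a curve of class $k$ *deviant* if $|\alpha_\lambda'-v_k|>1/R$ on it. By the previous paragraph, the non-deviant contributions to $F(x)$ come from $O(1)$ blocks. By (9), they total $O(K^2/R+E(x))$. By (4), all deviant pieces together have length $O(R^2)$, so they contribute $O(R^2)$ to $\int F$.

Integrating over $B(0,2)$ gives
$$\Omega(K^2)\le O\bigl(K^2\operatorname{area}(T)+K^2/R+RK^2/\sqrt M+R^2\bigr).$$
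Choose $R$, then $M$, and then the bound on $\delta$, so that the last three terms can be absorbed on the left. Then $\operatorname{area}(T)=\Omega(1)$.

The set $T$ is covered by discs of radius $RM\delta^2$ about vertices that lie within $(R+1)r\le\delta$ of the curves. So there are $\Omega(\delta^{-4})$ such vertices. ∎

**Proof of Theorem 2.** We use the standard configuration of [3, 4, 5]. Take the $2K$ points $(\pm\frac14,\frac j{4K})$ for $1\le j\le K$. The $K^2$ lines from a left point $p$ to a right point $q$ are $\Omega(\delta)$-separated.

A spanner path $\alpha$ from $p$ to $q$ lies in an ellipse within $O(\delta)$ of the segment $pq$. If $u$ is the direction of $pq$, then
$$\int|\alpha'-u|^2=2(\operatorname{length}\alpha-|pq|)=O(\delta^2).$$
In the non-crossing case, Lemma 7 gives $\Omega(K^4)$ non-isolated vertices near the configuration.

With crossings, each such path still has an edge whose direction is within $O(\delta)$ of $u$. The line of that edge is within $O(\delta)$ of the line $pq$. So one edge plays this role for $O(1)$ pairs, and $\Omega(K^2)$ edges are needed.

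For $n\ge2K$, take $\lfloor n/2K\rfloor$ distant copies and add the remaining terminals arbitrarily. This gives the bounds $\Omega(nK^3)$ and $\Omega(nK)$. For $1/\delta\le n<2K$, apply the same construction with $16\varepsilon$ in place of $\varepsilon$.

On a hyperbolic surface, take an embedded disc so small that its Klein chart is $(1+\varepsilon)$-bi-Lipschitz. Place a scaled copy of the Euclidean instance so close to the centre that all paths of stretch $1+\varepsilon$ stay in the disc. Geodesics are straight in this chart. So these paths form a Euclidean $(1+O(\varepsilon))$-spanner, which is non-crossing if the original spanner is. Adjusting $\varepsilon$ by a constant factor completes the proof. ∎

## 4. The lower bound in the genus

We prove Theorem 3. Constants may now depend on $\eta$, and we assume $\eta\le1/2$.

If $g$ is bounded or $n\ge g/\delta$, Theorem 2 suffices. So assume that $g$ is large and $n<g/\delta$. We must prove the bounds $\Omega(g/\varepsilon)$ and $\Omega(g/\varepsilon^2)$.

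The plan is to choose terminals whose shortest paths are spread over the whole unit tangent bundle at resolution $\delta$, and to show that a spanner must follow these paths closely.

### 4.1 The surface

We use arithmetic surfaces as in Buser and Sarnak [12]. Let $\Gamma$ be the group of matrices
$$\begin{pmatrix}x_0+x_1\sqrt3&x_2+x_3\sqrt3\\-x_2+x_3\sqrt3&x_0-x_1\sqrt3\end{pmatrix},\qquad x_j\in\mathbb Z,\quad x_0^2+x_2^2-3x_1^2-3x_3^2=1.$$
For a prime $N\ge5$, let $\Gamma(N)$ be the normal subgroup defined by $(x_0,x_1,x_2,x_3)\equiv(1,0,0,0)\pmod N$.

We use two standard facts [12, 13]. The group $\Gamma$ is discrete and cocompact in $SL_2(\mathbb R)$. By strong approximation, $\Gamma(N)$ has index $N(N^2-1)$.

In $\Gamma(N)$, the determinant equation forces $x_0\equiv1\pmod{N^2}$. If $x_0=1$, then $x_2^2=3(x_1^2+x_3^2)$, which has only the zero solution. So every non-identity element has $|x_0|\ge N^2-1$.

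Thus $S=\mathbb H^2/\Gamma(N)$ is a closed surface of area $A\asymp N^3$, and its injectivity radius tends to infinity with $N$. By Bertrand's postulate, we can choose $N$ so that $A\le g$ and $A\asymp g$.

We need a counting estimate of Sarnak–Xue type [14]. For every fixed $\theta>0$, uniformly in $z$ and $s$,
$$\#\{h\in\Gamma(N)\setminus\{1\}:d(z,hz)\le s\}=O_\theta(e^{(1+\theta)s}/A).\tag{10}$$

To prove it, use normality and cocompactness to reduce to $z=i$, at the cost of increasing $s$ by $O(1)$. Since $\cosh d(i,hi)=x_0^2+x_2^2+3x_1^2+3x_3^2$, all $|x_j|$ are at most some $L=O(e^{s/2})$. If any such $h$ exists, then $L\ge N^2-1$. There are then $O(L/N^2)$ choices of $x_0$ and $O(L/N)$ choices of $x_2$. These determine $x_1^2+x_3^2$, which leaves $O_\theta(L^{2\theta})$ choices by the divisor bound. This proves (10).

Let $\kappa$ be a shortest closed geodesic of $S$. It is simple, and its length is $O(\log A)$ by comparing $A$ with the area of an embedded disc. Put
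$$D=(1-\eta)\log A,\qquad D'=(1+\eta/4)D.$$

A *segment* is a directed unit-speed geodesic in $S$ with length in $[D-1,D]$. A segment from $p$ to $q$ is *clean* if

- no other geodesic from $p$ to $q$ has length at most $D'$, and
- $d(p,\kappa)+d(q,\kappa)>D'$.

Measure segments by the product of area for the start point and area in $\mathbb H^2$ for the lifted end point. Their total measure is $\mathcal M\asymp Ae^D$.

**Lemma 8.** *For large $g$, the clean segments have measure at least $\mathcal M/2$.*

*Proof.* In $\mathbb H^2$, two balls of radius $D'$ whose centres $x,y$ are at distance $s$ intersect in area $O(e^{D'-s/2})$. This follows from the identity
$$\cosh d(z,x)+\cosh d(z,y)=2\cosh(s/2)\cosh d(z,m),$$
where $m$ is the midpoint of $xy$.

If the first condition fails, the lifted end point lies in $B(\tilde p,D')\cap B(h\tilde p,D')$ for some $h\ne1$. Apply (10) with $\theta=\eta/8$, and sum over $d(\tilde p,h\tilde p)\le2D'$. These intersections have total area
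$$O(e^{(2+2\theta)D'}/A)=O(e^{(2+\eta)D}/A)=O(e^DA^{-\eta^2}).$$
So the first condition fails on a set of measure $o(\mathcal M)$.

The remaining segments are determined by their end points. The $s$-neighbourhood of $\kappa$ has area $O(De^s)$. So the pairs $(p,q)$ that violate the second condition have measure $O(D^3e^{D'})=o(\mathcal M)$. ∎

To obtain genus exactly $g$, cut $S$ along $\kappa$. Insert a hyperbolic surface of the required positive genus with two geodesic boundary components of the length of $\kappa$. Call the result $S'$.

A clean segment avoids $\kappa$, so it is also a path in $S'$. Let $\varepsilon\le\eta/4$. A spanner path in $S'$ between the ends of a clean segment then has length at most $D'$. By the second condition, it avoids the inserted piece, so it is a path in $S$. By the first condition, it is homotopic to the segment.

We will use only these spanner paths. From now on we therefore work in $S$.

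### 4.2 The terminals

Fix an interval $I\subseteq[(\frac12-\frac\eta4)D,(\frac12+\frac\eta4)D]$ with integer endpoints and length $|I|\ge\eta D/4$.

Give the unit tangent bundle $T^1S$ its standard metric, and let $\varphi_\tau$ be the geodesic flow. For $\sigma\le1$, a *$\sigma$-box* is the $\sigma$-neighbourhood of an orbit piece $\{\varphi_\tau v:|\tau|\le1\}$. Two vectors are *$\sigma$-related* if they lie in a common $\sigma$-box.

The flow is uniformly Lipschitz for bounded times. This has two consequences.

- The vectors that are $\sigma$-related to a given vector have volume $O(\sigma^2)$.
- The $O(\sigma)$-neighbourhood of an orbit piece of length at most $j$, where $j\ge1$, is covered by $O(j)$ $\sigma$-boxes.

Let $k=\lfloor n/2\rfloor$, and choose terminals $p_1,\dots,p_k,q_1,\dots,q_k$ independently and uniformly in $S$. Add one arbitrary terminal if $n$ is odd. Let $\mathcal F$ be the set of clean segments from some $p_i$ to some $q_j$.

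Define a measure on $T^1S$ by
$$\nu(U)=\sum_{\gamma\in\mathcal F}\bigl|\{t\in I:\dot\gamma(t)\in U\}\bigr|,$$
and write $|\nu|$ for its total mass. Let $\mathcal E(\sigma)$ be the $(\nu\times\nu)$-measure of the set of $\sigma$-related pairs. Replacing boxes by disjoint subsets and applying Cauchy–Schwarz gives
$$\nu(\text{a union of }m\ \sigma\text{-boxes})\le\sqrt{m\,\mathcal E(\sigma)}.\tag{11}$$

Set $\sigma_j=\delta/j^2$ for the integers $1\le j\le3D$.

**Lemma 9.** *The terminals can be chosen so that $|\nu|>0$ and*
$$Z:=\sum_j\sqrt{j\,\mathcal E(\sigma_j)}=O\bigl(|\nu|\,\delta/\sqrt A\bigr).$$

*Proof.* Let $W=k^2\mathcal M|I|/A^2$, so that $W=\Omega(n^2e^D/A)$. By Lemma 8, $\mathbb E|\nu|\ge W/2$. We show that, for each $\sigma=\sigma_j$,
$$\mathbb E\,\mathcal E(\sigma)=O(W^2\sigma^2/A).\tag{12}$$

Every time in $I$ is at least $t_0=(\frac12-\frac\eta4)D-1$ away from both ends of a segment. We have $t_0\ge(\frac12-\frac{3\eta}4)\log A-1$ and $n\delta\ge A^{1/2+\eta}$. So, for large $A$,
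$$n\sigma/A\ge e^{-t_0}\ge e^{-D/2}.\tag{13}$$

*Pairs of segments with four distinct terminals.* For an upper bound we may count all segments, clean or not. The two pairs of terminals are independent. The geodesic flow preserves volume, so under the measure on segments the vector $\dot\gamma(t)$ is uniform in $T^1S$ for each $t\in I$. These pairs therefore contribute $O(W^2\sigma^2/A)$.

*Pairs with a common terminal.* By symmetry, suppose that clean segments $\gamma,\gamma'$ have the same start. Suppose that $\dot\gamma(t)$ and $\dot\gamma'(t')$ are $\sigma$-related, with $t\le t'$. Lift both segments so that these vectors are related in $T^1\mathbb H^2$. Their base points are then within distance $4$.

Follow $\gamma$ until time $t$, cross to $\gamma'(t')$, and continue along $\gamma'$. This path has length at most $D+4\le D'$. Since $\gamma'$ is clean, the two lifts must have the same start.

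It follows that $|t-t'|\le4$. Moreover, $\gamma'(t')$ is within $O(\sigma)$ of $\gamma$. By the hyperbolic sine rule, the initial directions differ by $O(\sigma e^{-t_0})$.

Given $\gamma$, the end of $\gamma'$ must therefore have a lift in a sector of area $O(\sigma e^{D-t_0})$. If $\gamma'\ne\gamma$, that end is a different terminal, and so it is independent of $\gamma$. Including the case $\gamma'=\gamma$, and using (13), the expected contribution is
$$O\bigl(W(1+n\sigma e^{D-t_0}/A)\bigr)=O\bigl(We^D(n\sigma/A)^2\bigr)=O(W^2\sigma^2/A).$$
This proves (12).

By Jensen's inequality and the convergence of $\sum j^{-3/2}$, we get $\mathbb EZ=O(W\delta/\sqrt A)$. So, for a large constant $C_0$, the variable $C_0|\nu|\delta/\sqrt A-Z$ has positive expectation. Choose an outcome in which it is positive. ∎

### 4.3 Spanner paths follow the segments

Fix these terminals and a Steiner $(1+\varepsilon)$-spanner for them. Put $\beta=40/\eta$, and assume $\beta\varepsilon\le1/2$.

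For $\gamma\in\mathcal F$, let $\alpha$ be a shortest spanner path between its ends, with unit speed. By Section 4.1, $\alpha$ and $\gamma$ have lifts with the same end points.

Use Fermi coordinates $(t,y)$ along the lift of $\gamma$. Let $\vartheta\in(-\pi,\pi]$ be the angle between $\dot\alpha$ and $\partial_t$. Then $\dot t=\cos\vartheta/\cosh y$ and $\dot y=\sin\vartheta$. The *defect* $\Delta(s)=1-\dot t(s)$ is nonnegative and satisfies
$$\int\Delta\,ds\le\varepsilon D,\qquad\min(1,y^2)+\vartheta^2=O(\Delta).\tag{14}$$

Where $\Delta\le1/2$, we have $\cosh y\le2$ and $|\vartheta|\le\pi/3$. Wherever $y$ is bounded, the distance between $\dot\alpha(s)$ and $\dot\gamma(t(s))$ is $O(|y|+|\vartheta|)$.

### 4.4 Spanners with crossings

Call a time $s$ *good* if $\Delta(s)\le\beta\varepsilon$. Discard all other times; they have measure at most $D/\beta$. On each edge of $\alpha$, of length $\ell$ say, also discard the good times within $\ell/\beta$ of the first or last good time on that edge.

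In total we discard measure at most $5D/\beta\le|I|/2$. The function $t(s)$ is $1$-Lipschitz and its range contains $I$. So at least half of $I$ consists of values $t(s)$ at surviving times $s$.

Consider a surviving time $s$ on an edge of length $\ell\in(j-1,j]$. Note that $j\le3D$. The function $z=\sinh y$ is a linear coordinate in the hyperboloid model, so $\ddot z=z$ along the edge. Hence
$$Q:=z^2+\dot z^2=c_1e^{2s}+c_2e^{-2s}\qquad\text{with }c_1,c_2\ge0.$$

At good times, $Q\asymp y^2+\vartheta^2=O(\varepsilon)$. Comparing $s$ with the first and last good times on the edge gives $Q(s)=O(\varepsilon e^{-2\ell/\beta})$. Therefore $\dot\gamma(t(s))$ is within
$$O(\delta e^{-j/\beta})=O(\sigma_j)$$
of a tangent vector of the edge.

An edge of length in $(j-1,j]$ thus determines $O(j)$ $\sigma_j$-boxes, independently of $\gamma$. Over all edges, these boxes cover at least half of the mass of $\nu$. If the spanner has $m$ edges, then (11) and Lemma 9 give
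$$|\nu|/2\le O(\sqrt m\,Z)=O\bigl(|\nu|\,\delta\sqrt{m/A}\bigr).$$
Hence $m=\Omega(A/\delta^2)=\Omega(g/\varepsilon)$.

### 4.5 Non-crossing spanners

For each integer interval $[i,i+1]\subseteq I$, take the *piece* of $\alpha$ between the first times at which $t=i$ and $t=i+1$. Call the piece *good* if $\int\Delta\le\beta\varepsilon$ on it. By (14), at least half of the pieces of each path are good.

A good piece has length between $1$ and $2$. It contains a point with $\Delta\le\beta\varepsilon$, where $|y|=O(\delta)$. By (14) and Cauchy–Schwarz, $\int|\dot y|=O(\delta)$ on the piece. Hence, on a good piece,
$$\sup|y|=O(\delta),\qquad\int(y^2+\vartheta^2)\,ds=O(\delta^2).\tag{15}$$

Choose a maximal $1$-separated set in $S$. It has $O(A)$ points. Assign each good piece to a point $x$ of this set within distance $1$ of $\gamma(i)$.

For large $g$, the disc $B(x,10)$ is embedded. Use the Klein chart centred at $x$ on this disc. In the chart, the union of our spanner paths is a plane straight-line graph, and $\gamma[i,i+1]$ determines an oriented line.

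The assigned pieces lie in $B(x,3)$. Over $B(x,4)$, the chart is uniformly bi-Lipschitz, both on points and on unit tangent vectors. So (15) shows that each good piece, reparametrised by Euclidean arclength, satisfies conditions 1–3 of Lemma 7 with respect to its line.

For each $x$, choose a maximal $\delta$-separated set of these lines, and let $k_x$ be its size. Then $k_x=O(\delta^{-2})$. By maximality, the vectors $\dot\gamma(t)$, $t\in[i,i+1]$, of all good pieces assigned to $x$ are covered by $O(k_x)$ $\delta$-boxes. Since $\sigma_1=\delta$, (11) and Lemma 9 give
$$|\nu|/2\le O\Bigl(\sqrt{\textstyle\sum_xk_x}\;|\nu|\,\delta/\sqrt A\Bigr).$$

Thus $\sum_xk_x=\Omega(A\delta^{-2})$. It follows that $\Omega(A)$ of the points $x$ have $k_x=\Omega(\delta^{-2})$.

For each such $x$, and for $\varepsilon$ sufficiently small in terms of $\eta$, Lemma 7 gives $\Omega(\delta^{-4})$ non-isolated spanner vertices in $B(x,4)$. These balls have bounded overlap. So the spanner has $\Omega(A\delta^{-4})=\Omega(g/\varepsilon^2)$ edges. This completes the proof of Theorem 3. ∎
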